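\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,bm,cite}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\let\Re\relax
\let\Im\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\codim}{codim}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Id}{\mathcal{I}}
\newcommand{\Kd}{\mathcal{K}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\par\medskip\noindent\textit{Step #1.}}

\begin{document}

\title[Complex limits of multiple hyperbolic integrals]
{Complex limits of multiple hyperbolic integrals to all orders}
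\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Belousov, Sarkissian and Spiridonov proved that two univariate hyperbolic hypergeometric integrals turn into Euler integrals over the complex plane as $\omega_1/\omega_2\to-1$. We consider integrals of any dimension built from ratios of hyperbolic gamma functions and find their complete asymptotic expansion in this limit, for all values of the parameters outside the poles. It consists of finitely many power series, whose leading coefficients are given by products of complex Mellin--Barnes and complex Euler integrals. This yields a sharp threshold for convergence to the Euler integral, the rate of convergence, and the complex limit of the Halln\"as--Ruijsenaars functions for any number of particles.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The complex beta integral
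\begin{align}\label{cbeta}
\frac1\pi\int_{\CC}[t]^{a-1}[1-t]^{b-1}\,d^2t=\frac{\bm\Gamma(a|a')\,\bm\Gamma(b|b')}{\bm\Gamma(a+b|a'+b')}
\end{align}
is the basic example of an Euler integral over the field $\CC$ (the notation is recalled in Section~\ref{sec:gamma}). In its hyperbolic deformation the plane is replaced by a line, and the power of $1-t$ by a ratio of two hyperbolic gamma functions with periods $\omega_1=\bar\omega_2=\ii+\delta$. The same recipe applies to multiple integrals of products of powers of binomials.

Two kinds of behaviour as $\delta\to0^+$ are known. Sarkissian and Spiridonov \cite{SS,SS2} showed that a number of hyperbolic integrals, in one or many variables, grow as a power of $\delta^{-1}$ times a complex Mellin--Barnes integral. On the other hand, Belousov, Sarkissian and Spiridonov \cite[Theorems 1, 2]{BSS} proved that the hyperbolic beta integral and the conical function tend to \eqref{cbeta} and to a complex Euler integral of Gauss type; see also \cite{BSS2}. Their theorems are univariate, require an integer $1/\delta$, a real spectral parameter and a coupling constant in a strip, and give no rate. The case of Ruijsenaars' hypergeometric function is outlined in \cite{BSS}, and the multidimensional case, in particular that of the Halln\"as--Ruijsenaars functions \cite{HR}, is proposed there for further study.

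In this paper we show that both kinds of behaviour are parts of one formula. For a hyperbolic integral $I_\delta$ of the above type and of any dimension, Theorem~\ref{thm:main} gives the complete expansion
\begin{align}\label{intro}
I_\delta\sim\sum_S\delta^{\kappa_S}\bigl(C_{S,0}+C_{S,1}\delta+C_{S,2}\delta^2+\dots\bigr).
\end{align}
Here $S$ runs over certain sets of factors which become singular simultaneously, the exponents $\kappa_S$ are explicit, and $C_{S,0}$ is a sum of products of a Mellin--Barnes and an Euler integral. The empty set contributes the complex Euler integral itself. The expansion holds for the meromorphic continuation of $I_\delta$, so no convergence conditions are imposed on the parameters. As consequences, $I_\delta$ tends to the Euler integral whenever both converge absolutely, the theorems of \cite{BSS} hold to all orders and without the restrictions listed above, and the Halln\"as--Ruijsenaars functions have the expected limit with error $O(\delta)$.

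Several ingredients have a history. Formula \eqref{intro} has the shape predicted by the expansion by regions for Feynman integrals \cite{BS,J}, and sums over scaling regions appear in the physics of reductions from three to two dimensions \cite{ARW}. Regularized integrals of products of symbols of linear forms are studied in \cite{P}. The leading terms of the expansions of gamma functions used below are due to \cite{SS,BSS3}, with uniform bounds in \cite{Ra,BSS}. We get the higher terms by Euler--Maclaurin summation, as in the $q$-Stirling formula \cite{M}. Step~2 of Section~\ref{sec:cont} is a difference version of the method of \cite{NP,BFP} for Euler--Mellin integrals.

Section~\ref{sec:gamma} collects the facts about gamma functions. The main theorem is stated and proved in Section~\ref{sec:main} and applied to wave functions in Section~\ref{sec:ex}. Section~\ref{sec:further} lists what remains open. Two technical propositions are proved in the Appendices.

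\section{Gamma functions and their ratios}\label{sec:gamma}

\subsection{Complex rational and hyperbolic cases}

For $a-a'\in\ZZ$ put $[z]^a=z^a\bar z^{a'}$ and $\bm\Gamma(a|a')=\Gamma(a)/\Gamma(1-a')$. Then
\begin{align}\label{crefl}
\bm\Gamma(a|a')\,\bm\Gamma(1-a|1-a')=(-1)^{a-a'}.
\end{align}
Throughout the paper $\delta>0$ is a small continuous variable and
\begin{align}
\omega_1=\ii+\delta,\quad \omega_2=-\ii+\delta,\quad \tau=\frac{\delta}{1+\ii\delta},\quad q^a=e^{-4\pi\tau a},\quad \bar q^{\,a}=e^{-4\pi\bar\tau a},
\end{align}
so that $q=e^{2\pi\ii\omega_1/\omega_2}$ and $\bar q=e^{-2\pi\ii\omega_2/\omega_1}$. The hyperbolic gamma function is
\begin{align}
\gamma^{(2)}(z)=e^{-\frac{\pi\ii}{2}B_{2,2}(z)}\gamma(z),\qquad
\gamma(z)=\frac{(\bar q\,e^{2\pi\ii z/\omega_1};\bar q)_\infty}{(e^{2\pi\ii z/\omega_2};q)_\infty},
\end{align}
where $\omega_1\omega_2B_{2,2}(z)=(z-\delta)^2-(\omega_1^2+\omega_2^2)/12$. It has simple poles at $-m_1\omega_1-m_2\omega_2$ and simple zeros at $(m_1+1)\omega_1+(m_2+1)\omega_2$, where $m_1,m_2\in\ZZ_{\ge0}$, and satisfies \cite{R}
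\begin{align}\label{hrefl}
\gamma^{(2)}(z)\,\gamma^{(2)}(\omega_1+\omega_2-z)=1.
\end{align}
A sign $\pm$ in the argument denotes the product over both signs.

\subsection{Complex limits of the ratios}

We label parameters by pairs $a|a'$ with a real \emph{spin} $a-a'$ and a complex \emph{weight} $a+a'$, and write
\begin{align}
\br a=a\omega_1+a'\omega_2=\ii(a-a')+\delta(a+a').
\end{align}
In subscripts and brackets a pair is abbreviated to its first entry, and an explicit number stands for a pair with equal entries. A shift of one entry only is written in full, as in $a+1|a'$.

Take two pairs $a,c$ whose spins differ by an integer and put
\begin{align}\label{R}
R_{a,c}(z)=\frac{\gamma(z+\br a)}{\gamma(z+\br c)},\qquad s|s'=a-c\,|\,a'-c',\qquad d=s+s',\qquad \vartheta=a-a'.
\end{align}
The corresponding ratio of the functions $\gamma^{(2)}$ differs from $R_{a,c}$ by the exponential of a linear function. Parametrize $z\in\ii\RR$ by
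\begin{align}\label{zw}
z=\ii(N+\delta u),\quad \xi=N+\ii u,\quad w=\tau\xi,\quad t=e^{-2\pi w},\qquad N\in\ZZ-\vartheta,\quad u\in\RR.
\end{align}
Since $w=z/(1+\ii\delta)-\ii N$, the point $z$ determines $w$ modulo $\ii\ZZ$. As $z$ runs over $\ii\RR$, the point $w$ traces a helix on the cylinder $\CC/\ii\ZZ$, which becomes dense as $\delta\to0^+$. From $e^{2\pi\ii\br a/\omega_2}=e^{-2\pi\ii\vartheta}q^a$ and $e^{2\pi\ii\br a/\omega_1}=e^{2\pi\ii\vartheta}\bar q^{\,-a'}$ we get
\begin{align}\label{Rprod}
R_{a,c}(z)=\frac{(q^ct;q)_\infty}{(q^at;q)_\infty}\,
\frac{(\bar q^{\,1-a'}\bar t;\bar q)_\infty}{(\bar q^{\,1-c'}\bar t;\bar q)_\infty},
\end{align}
and \eqref{hrefl} becomes
\begin{align}\label{Rrefl}
R_{a,c}(z)=[-t]^s\,q^{s(a+c-1)/2}\,\bar q^{\,-s'(a'+c'-1)/2}\,R_{1-c,1-a}(-z).
\end{align}
The complex rational counterpart of $R_{a,c}$ is
\begin{align}\label{G}
G_{a,c}(\xi)=(4\pi)^d\,\frac{\bm\Gamma(a+\xi/2\,|\,a'-\bar\xi/2)}{\bm\Gamma(c+\xi/2\,|\,c'-\bar\xi/2)},\qquad \Re\xi\in\ZZ-\vartheta.
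\end{align}
Both functions are finite for real $u$ if $\Re(a+a')>0$ and $\Re(c+c')<2$. The next statement is proved in Appendix~\ref{app:ratio}.

\begin{proposition}\label{prop:ratio}
Fix the spins, an integer $L\ge1$ and $r>0$. The following estimates are uniform for bounded weights.
\begin{itemize}
\item[(i)] As $\xi\to\infty$,
\[
G_{a,c}(\xi)=[2\pi\xi]^s\Bigl(\sum_{k<L}p_k(1/\xi,1/\bar\xi)+O(|\xi|^{-L})\Bigr),
\]
where $p_k$ is a homogeneous polynomial of degree $k$ and $p_0=1$.
\item[(ii)] Uniformly for $\dist(w,\ii\ZZ)\ge r$,
\[
R_{a,c}(z)=[1-t]^s\Bigl(\sum_{k<L}\delta^kP_k\Bigl(\frac1{1-t},\frac1{1-\bar t}\Bigr)+O(\delta^L)\Bigr),
\]
where $P_k$ are polynomials and $P_0=1$.
\item[(iii)] Uniformly for $|w|\le1/2$,
\[
\frac{R_{a,c}(z)}{\delta^d\,G_{a,c}(\xi)}=\sum_{k<L}\delta^kU_k(w)+O(\delta^L),
\]
where $U_k$ are smooth and $U_0=[(1-t)/(2\pi w)]^s$.
\end{itemize}
All coefficients are entire functions of the weights.
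\end{proposition}

\section{From hyperbolic to complex rational multiple integrals}\label{sec:main}

\subsection{The integrals and their expansion}

Let $\ell_j$, $j\in J$, be a finite family of nonzero linear forms on $\CC^n$ with integer coefficients, which span the dual space. Repetitions are allowed. Let $b_j$ be integer linear forms in $m\ge0$ external variables $x\in(\ii\RR)^m$. For every $j$ take pairs $a_j,c_j$ as in \eqref{R}, with the associated $s_j,d_j,\vartheta_j$ and $G_j$. Take also pairs $\nu_1,\dots,\nu_n$ of integer spin. We study the integral
\begin{align}\label{I}
I_\delta=\delta^n\!\int_{(\ii\RR)^n}\!\Id(z)\prod_{k=1}^n\frac{dz_k}{\ii},\qquad
\Id(z)=e^{\frac{2\pi\ii}{\omega_1\omega_2}\sum_k\br{\nu_k}z_k}\prod_{j\in J}R_{a_j,c_j}\bigl(\ell_j(z)+b_j(x)\bigr).
\end{align}
The spins are fixed, while the weights form a variable point $p\in\CC^{2|J|+n}$. For $\alpha\in\RR^n$ put
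\begin{align}
\Phi(\alpha)=-\sum_k\Re(\nu_k+\nu_k')\,\alpha_k+\sum_j\Re d_j\,\max\bigl(0,-\ell_j(\alpha)\bigr),
\end{align}
and write $\Phi<0$ if $\Phi(\alpha)<0$ for all $\alpha\ne0$. By \eqref{Rprod} and \eqref{Rrefl}, the contour separates the poles and the integral converges in the convex domain
\begin{align}
\DD=\bigl\{p:\ \Re(a_j+a_j')>0,\ \ \Re(c_j+c_j')<2,\ \ \Phi<0\bigr\}.
\end{align}
It is nonempty: for any $\Re d_j<0$ a suitable choice of $\nu$ gives $\Phi=\frac12\sum_j\Re d_j\,|\ell_j|$. Outside $\DD$ we define $I_\delta$ by meromorphic continuation, see Lemma~\ref{lem:cont}.

As in \cite{BSS}, the external variables are scaled by
\begin{align}
x=\ii(K+\sigma),\qquad y=K\delta+\ii\sigma,\qquad K\in\ZZ^m,\quad\sigma\in\RR^m.
\end{align}
Put $A_j(w,y)=\ell_j(w)+b_j(y)+\ii\vartheta_j$. The complex Euler integral associated with \eqref{I} is
\begin{align}\label{E}
E=\int_X\prod_{k=1}^n[e^{-2\pi w_k}]^{\nu_k}\prod_{j\in J}\bigl[1-e^{-2\pi A_j(w,y)}\bigr]^{s_j}\,d^{2n}w,\qquad X=(\CC/\ii\ZZ)^n.
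\end{align}
Its integrand is singular on the hypersurfaces $H_j=\{A_j\in\ii\ZZ\}$. We call $y$ \emph{regular} if for every minimal linear relation $\sum n_j\ell_j=0$ with coprime integer coefficients either $\sum n_jb_j=0$ identically or $\sum n_jA_j\notin\ii\ZZ$. This excludes only those $y$ at which the intersection pattern of the $H_j$ changes.

Fix a regular point $y^0$ and a sufficiently small closed ball $Y$ around it. Let $D$ be the least common multiple of the nonzero minors of the matrix of the forms $\ell_j$, and fix a residue class of $K$ modulo $D$. We say that $y\in Y$ is \emph{admissible} if $K=\Re y/\delta$ lies in this class.

A \emph{layer} $F$ is a connected component of an intersection of some of the $H_j$; the whole space $X$ counts as a layer. Put
\begin{align}\label{kappa}
J_F=\{j:F\subset H_j\},\qquad \kappa_F=2\codim_{\CC}F+\sum_{j\in J_F}d_j.
\end{align}
The exponent $\kappa_F$ depends only on $S=J_F$ and is also denoted by $\kappa_S$. An element $j\in S$ is \emph{free} if there is $\bm e\in\ZZ^n$ with $\ell_j(\bm e)=1$ and $\ell_i(\bm e)=0$ for all other $i\in S$. A set of the form $J_F$ is \emph{essential} if it has no free elements. In particular, $J_X=\varnothing$ is essential.

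Every layer carries two integrals. Let $W\subset\RR^n$ be the common kernel of the forms $\ell_j$, $j\in J_F$. We normalize the Lebesgue measures on $W$, on $\RR^n/W$ and on $F$ by means of bases of the lattices induced by $\ZZ^n$. The Euler integral $E_F$ is obtained from \eqref{E} by omitting the factors with $j\in J_F$ and integrating over $F$. It converges at the points of $\DD$ with small $|\Re d_j|$ and is continued meromorphically from there.

Next, choose a point of $\CC^n$ lying over $F$, and let $\ii k_j$ be the value of $A_j$ at this point, $j\in J_F$. The Mellin--Barnes integral is
\begin{align}\label{M}
M_F=\sum_{N\in\ZZ^n/(\ZZ^n\cap W)}\ \int_{\RR^n/W}\ \prod_{j\in J_F}G_j\bigl(\ell_j(N+\ii u)+b_j(K)+k_j-\vartheta_j\bigr)\,du,\qquad M_X=1.
\end{align}
If it diverges, we take its finite part. That is, we insert $\chi(\eta(N+\ii u))$, where $\chi\in C_c^\infty$ equals $1$ near the origin, and take the constant term of the expansion as $\eta\to0^+$. By Proposition~\ref{prop:model} this is well defined for $p\in\DD$ which are \emph{nonresonant}:
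\begin{align}\label{nonres}
\sum_{j\in S}d_j-\sum_{j\in S'}d_j\notin\ZZ\qquad\text{for all distinct }S,S'\subset J.
\end{align}

Finally, a point $p_0$ is \emph{nonsingular} if it has a neighbourhood in which $I_\delta$ is holomorphic for all small $\delta$ and all admissible $y$. Every point of $\DD$ is nonsingular. By Lemma~\ref{lem:cont}, the singular points in any bounded set lie on finitely many complex hyperplanes.

\begin{theorem}\label{thm:main}
There are functions $C_{S,k}(y)$, meromorphic in $p\in\CC^{2|J|+n}$ and continuous in $y\in Y$, such that
\begin{align}\label{main}
I_\delta\sim\sum_{S\ \mathrm{essential}}\ \sum_{k=0}^\infty C_{S,k}(y)\,\delta^{\kappa_S+k},\qquad\delta\to0^+,
\end{align}
in the following sense. Let $p_0$ be nonsingular and $\rho\in\RR$. Then the sum $\Sigma_\rho$ of the terms with $\Re\kappa_S(p_0)+k\le\rho$ is holomorphic near $p_0$, and for some $\epsilon>0$
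\begin{align}\label{rem}
I_\delta=\Sigma_\rho+O(\delta^{\rho+\epsilon})
\end{align}
uniformly for $p$ near $p_0$ and admissible $y$. The leading coefficients are the continuations of
\begin{align}\label{lead}
C_{S,0}=\sum_{F:\,J_F=S}M_FE_F,\qquad\text{in particular}\quad C_{\varnothing,0}=E.
\end{align}
\end{theorem}

At a resonant point $p_0$ the separate terms of $\Sigma_\rho$ may have poles. These cancel, and the value of $\Sigma_\rho$ at $p_0$ is a finite combination of the functions $\delta^{\kappa_S+k}\ln^l\delta$ with coefficients bounded on $Y$.

\begin{corollary}\label{cor:lim}
Let $p$ be nonsingular, and let $\kappa$ be the minimum of $\Re\kappa_S$ over nonempty essential sets, with $\kappa=\infty$ if there are none. If $\kappa>0$, then $E$ is holomorphic at $p$ and
\begin{align}
I_\delta-E=\begin{cases}O(\delta),&\kappa>1,\\ O(\delta^\kappa|\ln\delta|^l)\ \text{ for some } l,&\kappa\le1.\end{cases}
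\end{align}
The condition $\kappa>0$ holds whenever $p\in\DD$ and \eqref{E} converges absolutely.
\end{corollary}

\begin{corollary}\label{cor:MB}
Let $p\in\DD$, and suppose that the minimum of $\Re\kappa_S$ over all sets of the form $J_F$ is attained at a single set $S$. Then $M_F$ and $E_F$ converge absolutely for $J_F=S$, and
\begin{align}\label{MB}
\delta^{-\kappa_S}I_\delta=\sum_{F:\,J_F=S}M_FE_F+o(1).
\end{align}
\end{corollary}

When these layers are points, \eqref{MB} is a limit of the kind found in \cite{SS,SS2}, and for $F=X$ it is of the kind found in \cite{BSS}. If $a_j=a_j'$, $c_j=c_j'=1-a_j$ and $\nu_k=\nu_k'$ are real, then the integrands of $M_F$ and $E_F$ are positive almost everywhere. In this case \eqref{MB} gives $I_\delta\to\infty$ if $\kappa_S<0$, so the threshold $0$ in Corollary~\ref{cor:lim} cannot be lowered. The exponent $\kappa$ in the error term is also sharp, see Section~\ref{sec:conic}.

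\subsection{Outline}

By \eqref{zw}, the integral $I_\delta$ is taken over a product of helices in $X$. We cut it into small pieces by a smooth partition of unity. Near a layer, Proposition~\ref{prop:ratio} writes the integrand as a product of the functions $G_j$, which do not depend on $\delta$, and a slowly varying factor. Integrals of this kind are expanded in Appendix~\ref{app:model}. Summing the pieces, we obtain \eqref{main} for nonresonant $p\in\DD$ in Section~\ref{sec:calc}.

For all other $p$ we prove only a crude bound $I_\delta=O(\delta^{-B})$, in Section~\ref{sec:cont}. This is enough, because on an open set the expansion is known to every order, and the three circles theorem spreads it over the whole parameter space (Section~\ref{sec:spread}). The corollaries are derived in Section~\ref{sec:cor}. Below $B$ denotes various constants independent of the truncation order $L$.

\subsection{Calculating the expansion}\label{sec:calc}

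Let $p$ vary over a compact set of nonresonant points of $\DD$. We prove that for every $L$
\begin{align}\label{expD}
I_\delta=\sum_{S\ \mathrm{essential}}\ \sum_{k<L}C_{S,k}(y)\,\delta^{\kappa_S+k}+O(\delta^{L-B}),
\end{align}
where $C_{S,k}$ are holomorphic in $p$, smooth in $y$ and satisfy \eqref{lead}.

\step1 Take a small $r\in(0,1/6)$. For $o\in\CC^n$ let $S(o)$ be the set of $j$ such that $|A_j(o,y^0)-\ii k_j|<2r$ for some $k_j\in\ZZ$. For a minimal relation among the forms $\ell_j$, $j\in S(o)$, we have $\sum n_j(A_j(o,y^0)-\ii k_j)=O(r)$. There are finitely many minimal relations and $y^0$ is regular. So if $r$ is small enough, independently of $o$, this forces $\sum n_jb_j=0$ and $\sum n_j(\vartheta_j-k_j)=0$. Minimal relations span all relations. Hence the system
\begin{align}\label{system}
A_j(w,y)=\ii k_j,\qquad j\in S(o),
\end{align}
is solvable for every $y$. Let $w_o(y)$ be its solution nearest to $o$. Then $w_o(y)-o$ is an affine function of $y$ with coefficients bounded uniformly in $o$. In particular, the layers are merely translated as $y$ varies near $y^0$.

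Put $y_\delta=y/(1+\ii\delta)$, so that $y_\delta\equiv x/(1+\ii\delta)$ modulo $\ii\ZZ^m$. Choose a smooth partition of unity $\sum_o\chi(w-o)=1$, where $o$ runs over a fine lattice in $\CC^n$ containing $\ii\ZZ^n$. We take the support of $\chi$, the ball $Y$ and $\delta$ so small that $|A_j(w,y_\delta)-A_j(o,y^0)|<r$ on the support of $\chi(w-o)$. Then
\begin{align}\label{pieces}
I_\delta=\sum_{o\bmod\ii\ZZ^n}\delta^{2n}\sum_{N\in\ZZ^n}\int_{\RR^n}\chi(w-o)\,\Id\bigl(\ii(N+\delta u)\bigr)\,du,\qquad w=\tau(N+\ii u).
\end{align}
The exponential factor of $\Id$ equals $\prod_k[e^{-2\pi w_k}]^{\nu_k}$. For the $j$-th ratio, the variable $w$ of \eqref{zw} equals $A_j(w,y_\delta)$ modulo $\ii\ZZ$.

\step2 In the term of \eqref{pieces} labelled by $o$ substitute $w=w_o(y_\delta)+\tau\xi$. Then $\xi$ runs over $\xi_0+\ZZ^n+\ii\RR^n$, where $\xi_0=-\Re(w_o(y_\delta)/\tau)$. By \eqref{system},
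\begin{align}\label{offset}
A_j(w,y_\delta)-\ii k_j=\tau\ell_j(\xi),\qquad \ell_j(\xi_0)=b_j(K)+k_j-\vartheta_j,\qquad j\in S(o).
\end{align}
Write $\ell=(\ell_j)_{j\in S(o)}$. The integer vectors in $\ell(\RR^n)$ form finitely many classes modulo $\ell(\ZZ^n)$, and $D$ annihilates these classes by Cramer's rule. The vector $(b_j(K))_{j\in S(o)}$ lies in $\ell(\RR^n)$, since \eqref{system} is solvable for all $y$. Therefore the class of $\xi_0$ modulo $\ZZ^n+\ker\ell$ does not depend on $\delta$ or on the admissible $y$, and it takes finitely many values as $o$ varies.

Apply Proposition~\ref{prop:ratio}(iii) to the factors with $j\in S(o)$ and Proposition~\ref{prop:ratio}(ii) to the others. Since $w=w_o(y_\delta)+\delta\xi/(1+\ii\delta)$, Taylor's formula in $\delta$ at fixed $\delta\xi$ gives
\begin{align}\label{local}
\chi(w-o)\,\Id=\prod_{j\in S(o)}\delta^{d_j}G_j(\ell_j(\xi))\,\Bigl(\sum_{k<L}\delta^k\psi_{o,k}(\delta\xi)+O\bigl(\delta^Le^{2\pi\Phi(\Re o)}\bigr)\Bigr).
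\end{align}
The remainder is supported in $|\delta\xi|\le C$. For each $k$, the functions $e^{-2\pi\Phi(\Re o)}\psi_{o,k}$ form a bounded set in $C_c^\infty(\CC^n)$, and so do their derivatives in $y$ of any fixed order.

\step3 The functions $G_j$ grow at most polynomially, so the remainder in \eqref{local} contributes $O(\delta^{L-B}e^{2\pi\Phi(\Re o)})$ to \eqref{pieces}. Each of the other terms is expanded by Proposition~\ref{prop:model} with $\eta=\delta$. By Step~2, only finitely many instances of that proposition occur, and all coefficients and remainders carry the factor $e^{2\pi\Phi(\Re o)}$. Since $\Phi<0$, they can be summed over $o$.

A flat of the forms $\ell_j$, $j\in S(o)$, contributes only if its translate by $w_o(y)$ meets the support of $\chi(w-o)$. This translate then covers a layer $F$ with the same set $J_F$. The sets with a free element drop out by Proposition~\ref{prop:model}(ii), and we obtain \eqref{expD}. Finally, $U_0(0)=1$ and $[2\pi w]^sU_0(w)=[1-t]^s$. So by Proposition~\ref{prop:model}(i) and \eqref{offset}, the leading coefficient attached to a flat is $M_F$ times the part of $E_F$ cut out by $\chi(w-o)$. Summation over $o$ gives \eqref{lead}.

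\subsection{Continuing the integrals}\label{sec:cont}

\begin{lemma}\label{lem:cont}
Let $\Omega$ be a bounded convex open set of parameters meeting $\DD$. There are a product $P$ of affine functions of $p$ and a constant $B$, independent of $\delta$ and $y$, such that for small $\delta$ and admissible $y$ the function $PI_\delta$ continues holomorphically to $\Omega$ and is uniformly $O(\delta^{-B})$ there.
\end{lemma}

\begin{proof}
We first let the poles cross the contour, and then remove the condition at infinity.

\step1 Suppose that $\Phi<0$ on the closure of $\Omega$. The poles of $\Id$ are the zeros of the affine functions
\begin{align}\label{poles}
\begin{aligned}
\Lambda&=\ell_j(z)+b_j(x)+\br{a_j}+m_1\omega_1+m_2\omega_2,\\
\Lambda&=-\ell_j(z)-b_j(x)+\br{1-c_j}+m_1\omega_1+m_2\omega_2,
\end{aligned}\qquad m_1,m_2\ge0.
\end{align}
On the contour we have $\Re\Lambda>0$ for $p\in\DD$, and $\Re\Lambda\ge(m_1+m_2+1-B_0)\delta$ for $p\in\Omega$, with some $B_0>0$. For each linearly independent family of forms $\pm\ell_j$ choose $v\in\RR^n$ at which all of them equal $B_0$. Let $B_1$ bound all the numbers $|\ell_j(v)|$.

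Let $\Lambda_1,\Lambda_2,\dots$ be the finitely many functions \eqref{poles} with $m_1+m_2\le B_0+B_1$. The product $\tilde\Id=\Id\prod_i\Lambda_i$ is holomorphic for $p\in\Omega$ and $|\Re\ell_j(z)|\le B_1\delta$. A real shift of order $\delta$ in the argument of $R_{a,c}$ amounts to a bounded change of the weights. Hence Proposition~\ref{prop:ratio} gives in this tube
\begin{align}\label{tube}
|\tilde\Id(z)|\le C\delta^{-B}e^{-C'\delta|z|},\qquad C'>0.
\end{align}
Here we use that, for bounded $\xi$, the poles of $G_j(\xi)$ are cancelled by the corresponding factors $\Lambda_i/\delta$.

Now decompose $1/\prod_i\Lambda_i$ into partial fractions. If the linear parts of a subfamily are minimally dependent, then some combination $\Delta=\sum n_i\Lambda_i$ with coprime integer coefficients does not depend on $z$. Multiplying by $1=\Delta^{-1}\sum n_i\Lambda_i$ lowers the number of factors in the denominator. There are three possibilities for $\Delta$.
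\begin{itemize}
\item If $\Delta$ involves $x$, then $\Delta/(1+\ii\delta)\equiv\sum n_jA_j+O(\delta)$ modulo $\ii\ZZ$ for the corresponding minimal relation. By regularity, $|\Delta|$ is bounded below.
\item If the subfamily consists of two functions with the same $j$ from the same line of \eqref{poles}, then $\Delta$ is a nonzero element of $\ZZ\omega_1+\ZZ\omega_2$, and $|\Delta|\ge\delta$.
\item Otherwise $\Delta=\ii C+\delta\lambda(p)$, with a real constant $C$ and a nonconstant affine function $\lambda$. If $C\ne0$, then $|\Delta|$ is bounded below. If $C=0$, we include $\lambda$ in $P$.
\end{itemize}
Thus $PI_\delta$ is a finite sum, with holomorphic coefficients of size $O(\delta^{-B})$, of integrals of $\tilde\Id/\prod_{i\in T}\Lambda_i$, where the linear parts of $\Lambda_i$, $i\in T$, are independent. In each of them move the contour to $(\ii\RR)^n+\delta v$, with $v$ chosen for these linear parts. For $p\in\Omega\cap\DD$ no poles are crossed. On the new contour $\Re\Lambda_i\ge\delta$ for all $i\in T$ and $p\in\Omega$. By \eqref{tube}, the new integral is holomorphic in $\Omega$ and is $O(\delta^{-B})$.

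\step2 We need two kinds of relations between the integrals continued in Step~1. First, by \eqref{Rprod},
\begin{align}\label{contig}
R_{a,c}=(1-q^ct)\,R_{a,\,c+1|c'}=(1-q^{a-1}t)\,R_{a-1|a',\,c}.
\end{align}
Multiplication by the variable $t_j$ of the $j$-th factor adds the coefficients of $\ell_j$ to the first entries of the pairs $\nu_k$, up to a bounded factor independent of $z$ and $p$. So each equality in \eqref{contig} relates three integrands of the type \eqref{I}. Their domains $\DD$ have a common open part, with $-1<\Re d_j<0$. Hence the three-term relation holds for the continued integrals wherever $\Phi<0$.

Second, for $\bm e\in\ZZ^n$ and real $u$ the integral is unchanged by $z\to z+\ii(1+\delta u)\bm e$. Up to an exponential prefactor, this shift is a translation of the parameters which preserves $\Phi$. Continuing to $\ii u=1$, we see that $\Id(z+\omega_1\bm e)$ and $\Id(z)$ have the same continued integral.

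Put $r_j=\ell_j(\bm e)$. Let $\Id^\flat$ be obtained from $\Id$ by adding $r_j$ to the first entry of $c_j$ if $r_j>0$, and to the first entry of $a_j$ if $r_j<0$. Repeated use of \eqref{contig} gives
\begin{align*}
\Id(z)&=\Id^\flat(z)\prod_{r_j>0}(q^{c_j}t_j;q)_{r_j}\prod_{r_j<0}(q^{a_j+r_j}t_j;q)_{|r_j|},\\
\Id(z+\omega_1\bm e)&=q^{\nu\cdot\bm e}\,\Id^\flat(z)\prod_{r_j>0}(q^{a_j}t_j;q)_{r_j}\prod_{r_j<0}(q^{c_j+r_j}t_j;q)_{|r_j|}.
\end{align*}
We obtain two expressions for $I_\delta$ through the integrals $I_{\bm k}$ of $\Id^\flat\prod_jt_j^{k_j}$, $0\le k_j\le|r_j|$. The function $\Phi$ of such an integral is
\[
\Phi_{\bm k}=\Phi-\sum_j\bigl(k_j\ell_j+|r_j|\max(0,-\ell_j)\bigr)\le\Phi.
\]
Moreover, $\Phi_{\bm k}(\bm e)\le\Phi(\bm e)-1$ except for the index $\bm k^*$ with $k_j^*=\max(0,-r_j)$. The coefficients of $I_{\bm k^*}$ in the two expressions differ by the factor $q^{\lambda}$, where $\lambda=\nu\cdot\bm e+\sum_{r_j<0}r_js_j$. Eliminating this term we get
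\begin{align}\label{facet}
(1-q^{\lambda})\,I_\delta=\sum_{\bm k\ne\bm k^*}f_{\bm k}\,I_{\bm k},
\end{align}
where the coefficients $f_{\bm k}$ are entire in $p$ and uniformly bounded on bounded sets. For $\bm e\ne0$ the function $\lambda$ is nonconstant, and for small $\delta$ the quotient $(1-q^\lambda)/(\delta\lambda)$ is bounded away from zero on bounded sets.

The hyperplanes $\ell_j=0$ cut $\RR^n$ into pointed cones, on each of which $\Phi$ is linear. Let $\bm e$ run over the primitive integer vectors on their edges. Then $\Phi<0$ is equivalent to the finitely many inequalities $\Phi(\bm e)<0$. Suppose that the assertion of the lemma holds, for all spins, on compact subsets of a region $\{\Phi(\bm e)<N_{\bm e}\text{ for all }\bm e\}$ with $N_{\bm e}\ge0$. Then \eqref{facet} allows us to increase any one $N_{\bm e}$ by $1$. Step~1 is the case $N_{\bm e}=0$, and finitely many steps cover the closure of $\Omega$.
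\end{proof}

\subsection{Continuing the expansion}\label{sec:spread}

Choose a ball $\Omega_0$ whose closure consists of nonresonant points of $\DD$, and concentric balls $\Omega_0\Subset\Omega_1\Subset\Omega_2\Subset\Omega_3$ with $\Omega_1$ arbitrarily large. Hadamard's three circles theorem, applied on complex lines through the centre, gives $\theta\in(0,1)$ with the following property. For $i=1,2$ and a family of holomorphic functions $f_\delta$ on $\Omega_{i+1}$,
\begin{align}\label{three}
f_\delta|_{\Omega_0}=O(\delta^{L-B}),\quad f_\delta|_{\Omega_{i+1}}=O(\delta^{-B})\quad\Longrightarrow\quad f_\delta|_{\Omega_i}=O(\delta^{\theta L-B}).
\end{align}

\step1 We want to vary $\delta$ at fixed $y$. Shrink $Y$ slightly. Given $L$, define $\tilde I_\delta(y)$ for all $y\in Y$ by Lagrange interpolation of $I_\delta$ in each variable $\Re y_i$ at the $L$ nearest admissible values. The interpolation coefficients are bounded and independent of $p$, and smooth functions are reproduced up to $O(\delta^L)$. So $\tilde I_\delta$ satisfies \eqref{expD} on $\Omega_0$ and the conclusion of Lemma~\ref{lem:cont} on $\Omega_3$. For admissible $y$ it equals $I_\delta$. We may assume that $|\Re\kappa_S|\le B$ on $\Omega_3$.

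\step2 We continue the coefficients by Richardson extrapolation. Let $(\mathsf Hf)_\delta=f_{\delta/2}$, and let $\lambda'$ run over the exponents $\kappa_S+k$ in \eqref{expD}. The operator $\prod_{\lambda'}(\mathsf H-2^{-\lambda'})$ annihilates the finite sum in \eqref{expD}. So by \eqref{three},
\[
P\prod_{\lambda'}(\mathsf H-2^{-\lambda'})\tilde I_\delta=O(\delta^{\theta L-B})\quad\text{on }\Omega_2.
\]
Fix $\lambda=\kappa_S+k$ and take $L$ so large that $\Re\lambda+1\le\theta L-B$ on $\Omega_2$. Then
\[
f_\delta=\delta^{-\lambda}P\prod_{\lambda'\ne\lambda}(\mathsf H-2^{-\lambda'})\tilde I_\delta
\]
satisfies $f_{\delta/2}-f_\delta=O(\delta)$. Hence it converges along $\delta=2^{-i}$, uniformly on $\Omega_2\times Y$, to a bounded function holomorphic in $p$. On $\Omega_0$ the limit is $P\,C_{S,k}\prod_{\lambda'\ne\lambda}(2^{-\lambda}-2^{-\lambda'})$.

Thus $C_{S,k}$, multiplied by a product of affine functions, continues holomorphically to $\Omega_2$ and is bounded uniformly in $y$. The three circles theorem applied to $C_{S,k}(y)-C_{S,k}(y')$, with the same multiplier, gives continuity in $y$ on $\Omega_1$.

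\step3 For a given $L$, let $Q$ be a product of affine functions which is divisible by $P$ and clears the poles of all $C_{S,k}$ with $k<L$. A second application of \eqref{three} gives
\[
Q\Bigl(\tilde I_\delta-\sum_S\sum_{k<L}C_{S,k}\,\delta^{\kappa_S+k}\Bigr)=O(\delta^{\theta L-B})\quad\text{on }\Omega_1.
\]
Let $p_0\in\Omega_1$ be nonsingular. Choose $\epsilon>0$ such that no number $\Re\kappa_S(p_0)+k$ lies in $(\rho,\rho+2\epsilon]$, and take $L$ large. In a small neighbourhood of $p_0$ the exponents occurring in $\Sigma_\rho$ have real parts less than $\rho+\epsilon$, all the others have real parts greater than $\rho+\epsilon$, and
\[
Q\,(\tilde I_\delta-\Sigma_\rho)=O(\delta^{\rho+\epsilon}).
\]
Take affine coordinates $(\zeta,p')$ centred at $p_0$ and a small circle $|\zeta|=r$ on which $Q\ne0$ for all small $p'$. Since $\tilde I_\delta$ is holomorphic near $p_0$, we have
\[
\oint\zeta^i\,\Sigma_\rho\,d\zeta=O(\delta^{\rho+\epsilon}),\qquad i\ge0.
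\]
By the residue theorem the left-hand side is a finite combination of functions $\delta^\lambda\ln^l\delta$ with $\Re\lambda<\rho+\epsilon$, so it vanishes. Hence $\Sigma_\rho$ has no poles inside the circle and is given there by its Cauchy integral. The maximum principle now yields \eqref{rem}, and Theorem~\ref{thm:main} is proved. Evaluating the Cauchy integral at $p_0$ by residues gives the logarithmic terms described after the theorem.

\subsection{Taking the limit}\label{sec:cor}

Let $\Phi<0$. We claim that
\begin{align}\label{conv}
E_F\text{ converges absolutely}\iff\Re\kappa_{F'}>\Re\kappa_F\text{ for all layers }F'\subsetneq F.
\end{align}
By the partition of unity from Section~\ref{sec:calc}, this is a local question. Take a point of $F$ and the smallest layer $F'$ containing it. Near this point the modulus of the integrand is comparable to a homogeneous function of the coordinates transversal to $F'$ in $F$. If $F'\ne F$, its integrals over dyadic spherical shells form a geometric progression with ratio $2^{\Re(\kappa_F-\kappa_{F'})}$. A shell meets only layers larger than $F'$, so \eqref{conv} follows by induction on the codimension of $F'$.

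Corollary~\ref{cor:lim} is Theorem~\ref{thm:main} with $\rho=0$ and with $\rho=\min(1,\kappa)$, combined with \eqref{conv} for $F=X$.

In Corollary~\ref{cor:MB} the set $S$ is essential. Indeed, removing a free element $j$ would give a set of the form $J_{F'}$ with exponent $\kappa_S-2-d_j$, and $\Re d_j>-2$ in $\DD$. The integrals $E_F$ converge by \eqref{conv}. To treat $M_F$, bound $|G_j(\xi)|$ by a multiple of $(1+|\xi|^2)^{e_j/2}$, with nonresonant $e_j$ slightly larger than $\Re d_j$. Steps 1--3 of Appendix~\ref{app:model} apply to these majorants. The exponents in the expansion of their cutoff integral are $\kappa_{F'}-\kappa_F+k$ with $F'\supset F$, computed with $e_j$ in place of $d_j$. They are nonnegative, so the cutoff integral stays bounded. Thus $M_F$ and $E_F$ converge absolutely and are holomorphic near $p$, and \eqref{MB} is Theorem~\ref{thm:main} with $\rho=\Re\kappa_S$.

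\section{From hyperbolic to complex rational wave functions}\label{sec:ex}

Let $\sg$ be a pair of integer spin and weight $h$, and put $g=\br\sg$. The kernel function and the measure of the hyperbolic Ruijsenaars system are
\begin{align}
\Kd(z)&=\gamma^{(2)}(\pm z+\delta-g)=e^{\frac{2\pi\ii}{\omega_1\omega_2}gz}\,R_{\frac12-\sg,\frac12+\sg}(z),\label{K}\\
\mu(z)&=\frac{\gamma^{(2)}(2g\pm z)}{\gamma^{(2)}(\pm z)}=e^{\frac{4\pi\ii}{\omega_1\omega_2}g(\delta-g)}\,R_{2\sg,0}(z)\,R_{2\sg,0}(-z).\label{mu}
\end{align}
The ratio in \eqref{K} has $d=-2h$, and each ratio in \eqref{mu} has $d=2h$. In \eqref{E} these functions are replaced by $[4\sh^2\pi w]^{-\sg}$ and $[4\sh^2\pi w]^{2\sg}$. The prefactor in \eqref{mu} is $1+O(\delta)$. Both this prefactor and the exponentials of external variables are analytic in $\delta$ at fixed $y$, so they do not change the form of \eqref{main}.

\subsection{Conical and hypergeometric functions}\label{sec:conic}

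For a pair $\nu$ of integer spin, the hyperbolic conical function is
\[
\Psi(x)=\int_{\ii\RR}e^{\frac{2\pi\ii}{\omega_1\omega_2}\br\nu z}\,\Kd(z)\,\Kd(z-x)\,\frac{dz}{\ii}.
\]
The point $y$ is regular if $y\notin\ii\ZZ$. Each of the layers $w=0$ and $w=y$ lies on a single hypersurface, whose index is free. So only the empty set is essential.

\begin{corollary}
For $y\notin\ii\ZZ$ and all nonsingular complex weights of $\sg$ and $\nu$, the function $\delta\Psi(x)$ has a locally uniform complete expansion in nonnegative integer powers of $\delta$. Its constant term is the meromorphic continuation of
\[
\int_{\CC/\ii\ZZ}[e^{-2\pi w}]^\nu\,[4\sh^2\pi w]^{-\sg}\,[4\sh^2\pi(w-y)]^{-\sg}\,d^2w.
\]
\end{corollary}

The same is true for any number of factors $\Kd$ centred at distinct points. The cases of one and two factors contain \cite[Theorems 1, 2]{BSS}, where $h=\ii u$ satisfies $0<\Re h<1$ and the weight of $\nu$ is imaginary. The factors $\sqrt{\omega_1\omega_2}$ used there change the weights and $y$ by $O(\delta)$, which is allowed by uniformity.

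For $x=0$ there is no external variable, and the two factors form an essential set with $\kappa_S=2-4h$. For $\nu=0$, $\sg=\sg'$ and generic $h$ we get
\[
\delta\Psi(0)=E+M\,\delta^{2-4h}+O(\delta)+O(\delta^{3-4\Re h}).
\]
The coefficient $M$ is meromorphic in $h$, and it is positive for $1/2<h<1$ by Corollary~\ref{cor:MB}. Hence it does not vanish for generic $h$. For such $h$ the limit is infinite if $\Re h>1/2$, and the error $\delta\Psi(0)-E$ has the exact order $\delta^\kappa$ if $1/4<\Re h<1/2$.

The integrand of Ruijsenaars' hypergeometric function in \cite[Section 5]{BSS} also has the form \eqref{I}. It contains six factors of the type \eqref{K}, two of them with half-integer spin, and the factor $1/\gamma^{(2)}(\pm2z)$, which is $\Kd(2z)$ with $\sg=-1/2$ and $d=2$. The assumptions made there place $p$ in $\DD$. If $2y\notin\ii\ZZ$, the nonempty essential sets correspond to $w=0$ and $w=\ii/2$. Each consists of the last factor and two others, so $\Re\kappa_S=4+\Re(d_i+d_j)>0$. Thus Corollary~\ref{cor:lim} proves the reduction outlined there, for such $y$, in the whole stated range of parameters.

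\subsection{Halln\"as--Ruijsenaars functions}

Consider a triangular array $z_{ki}$, $1\le i\le k\le m$, with top row $z_{mi}=x_i$. Let $\underline z_k$ be the sum of the $k$-th row, $\underline z_0=0$, and $n=m(m-1)/2$. Up to a constant, the $m$-particle wave function is \cite{HR}, \cite[Section 2]{BCDK}
\begin{align*}
\Psi_m(x)=\int_{(\ii\RR)^n}\prod_{k=1}^me^{\frac{2\pi\ii}{\omega_1\omega_2}\br{\lambda_k}(\underline z_k-\underline z_{k-1})}
\prod_{k=1}^{m-1}\Bigl(\prod_{i<j}\mu(z_{ki}-z_{kj})\prod_{i,j}\Kd(z_{k+1,i}-z_{kj})\prod_i\frac{dz_{ki}}{\ii}\Bigr),
\end{align*}
where we take pairs $\lambda_k$ of integer spin. Its complex counterpart, with $w_{mi}=y_i$, is
\begin{align*}
\Psi^{\CC}_m(y)=\int_X\prod_{k=1}^m\bigl[e^{-2\pi(\underline w_k-\underline w_{k-1})}\bigr]^{\lambda_k}
\prod_{k=1}^{m-1}\frac{\prod_{i<j}[4\sh^2\pi(w_{ki}-w_{kj})]^{2\sg}}{\prod_{i,j}[4\sh^2\pi(w_{k+1,i}-w_{kj})]^{\sg}}\,d^{2n}w.
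\end{align*}

\begin{theorem}\label{thm:HR}
Let $0<\Re h<1$, let the weights of $\lambda_k$ be imaginary, and let $y_1,\dots,y_m$ be distinct modulo $\ii\ZZ$. Then both integrals converge absolutely and
\begin{align}
\delta^{m(m-1)/2}\,\Psi_m(x)=\Psi_m^{\CC}(y)+O(\delta)
\end{align}
locally uniformly in $y$. This estimate remains true for the continuations of both sides to all nonsingular complex weights of $\lambda_k$.
\end{theorem}

\begin{proof}
For a set $\mathcal B$ of positions in the array, with $n_k$ positions in the $k$-th row, put
\[
\mathsf q(\mathcal B)=\sum_kn_k^2-\sum_kn_kn_{k+1}=\frac12\sum_{k=0}^m(n_{k+1}-n_k)^2,\qquad n_0=n_{m+1}=0.
\]
If $\mathcal B$ is nonempty, then $\mathsf q(\mathcal B)\ge1$. Equality holds only if $\mathcal B$ consists of one position from each of several consecutive rows.

For imaginary weights of $\lambda_k$, setting $\alpha_{mi}=0$, we have
\[
\Phi(\alpha)=\Re h\sum_{k<m}\Bigl(2\sum_{i<j}|\alpha_{ki}-\alpha_{kj}|-\sum_{i,j}|\alpha_{k+1,i}-\alpha_{kj}|\Bigr).
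\]
For $v>0$ let $\mathcal B_v$ be the set of positions with $\alpha_{ki}>v$, and for $v<0$ the set with $\alpha_{ki}<v$. These sets have $n_m=0$. The distance between two entries is the measure of the set of $v$ separating them, and
\[
\sum_{k<m}\bigl(2n_k(k-n_k)-n_k(k+1-n_{k+1})-n_{k+1}(k-n_k)\bigr)=-2\mathsf q(\mathcal B_v).
\]
So $\Phi(\alpha)=-2\Re h\int\mathsf q(\mathcal B_v)\,dv<0$ for $\alpha\ne0$, and $p\in\DD$.

The forms $\ell_j+b_j$ correspond to the edges of a graph on the set of positions. Hence $D=1$, and $y$ is regular. A layer is a partition of the array into connected blocks of coinciding entries, with at most one top entry in each block. By \eqref{kappa},
\begin{align*}
\kappa_F&=\sum_{\mathcal B}\Bigl(2(|\mathcal B|-1)+2h\sum_k\bigl(n_k(n_k-1)-n_kn_{k+1}\bigr)\Bigr)\\
&=2\sum_{\mathcal B}\bigl((1-h)(|\mathcal B|-1)+h\,(\mathsf q(\mathcal B)-1)\bigr).
\end{align*}
Thus $\Re\kappa_F>0$ for $F\ne X$, and $\Psi^{\CC}_m$ converges by \eqref{conv}. A block with $\mathsf q=1$ is a path, and each of its edges is free. So a nonempty essential set has a block with $|\mathcal B|\ge2$ and $\mathsf q(\mathcal B)\ge2$, which gives $\Re\kappa_S\ge2$. The exponents do not depend on $\lambda_k$, and Corollary~\ref{cor:lim} applies with $\kappa\ge2$.
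\end{proof}

\section{Further directions}\label{sec:further}

Theorem~\ref{thm:main} does not say which of the coefficients $C_{S,k}$ vanish on special subspaces of parameters. For $\Psi_m$ with $m\ge3$ it gives an expansion at every nonsingular coupling, but far from the strip $0<\Re h<1$ some exponents have negative real parts. We expect the corresponding series to vanish, but have not proved this.

We also do not treat periods which are not complex conjugate, or the transition regime in which $y$ approaches a nonregular point as $\delta\to0^+$. Finally, integrals with unpaired gamma functions, such as those for the $b$-Whittaker functions discussed in \cite[Section 6]{BSS}, lie outside the class \eqref{I}. Their limits oscillate and call for a stationary phase analysis.

\appendix

\section{Expansions of the ratios}\label{app:ratio}

Here we prove Proposition~\ref{prop:ratio}. Put $\beta_l=(B_l(a)-B_l(c))/l!$, where $B_l$ are the Bernoulli polynomials. Then $\beta_1=s$ and
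\begin{align}\label{bern}
\frac{e^{aZ}-e^{cZ}}{e^Z-1}=\sum_{l\ge1}\beta_lZ^{l-1}.
\end{align}

\step1 For $\Re Z\ge0$ and $Z\to\infty$, Stirling's series reads
\[
\ln\frac{\Gamma(a+Z)}{\Gamma(c+Z)}\sim s\ln Z+\sum_{l\ge2}(-1)^l(l-2)!\,\beta_lZ^{1-l}.
\]
This gives (i) for $\Re\xi\ge0$. By \eqref{crefl} we have $G_{a,c}(\xi)=(-1)^{s-s'}G_{1-c,1-a}(-\xi)$. Since $B_l(1-a)=(-1)^lB_l(a)$, the sum over $l\ge2$ is invariant under $(a,c,Z)\to(1-c,1-a,-Z)$. So the same expansion holds for $\Re\xi\le0$.

\step2 Let $\varepsilon=4\pi\tau$ and $Z_k=2\pi w+k\varepsilon$. For a holomorphic function $f$ put
\[
S_f=\sum_{l=1}^L\beta_l\,\varepsilon^{l-1}f^{(l-1)}.
\]
Taylor's formula and \eqref{bern} give
\[
f(Z_k+\varepsilon c)-f(Z_k+\varepsilon a)=S_f(Z_k)-S_f(Z_{k+1})+O\Bigl(\delta^{L+1}\max_{|Z-Z_k|\le C\delta}|f^{(L+1)}(Z)|\Bigr).
\]
Suppose that the maximum is $O((1+k\delta)^{-2})$. Then, uniformly in $k_0$,
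\begin{align}\label{tele}
\sum_{k=0}^{k_0-1}\bigl(f(Z_k+\varepsilon c)-f(Z_k+\varepsilon a)\bigr)=S_f(Z_0)-S_f(Z_{k_0})+O(\delta^L).
\end{align}

\step3 Take $f(Z)=\ln(1-e^{-Z})$, with cuts $2\pi\ii\ZZ+(-\infty,0]$. Let $\Re w\ge-r/2$ and $\dist(w,\ii\ZZ)\ge r$. Since $\arg\varepsilon=O(\delta)$, the points $Z_k$ stay at a fixed distance from the cuts. The function $f$ and its derivatives decay exponentially as $\Re Z\to+\infty$. Letting $k_0\to\infty$ in \eqref{tele}, we find
\[
\frac{(q^ct;q)_\infty}{(q^at;q)_\infty}=\exp\bigl(S_f(2\pi w)+O(\delta^L)\bigr).
\]
The derivatives of $f$ are polynomials in $1/(1-t)$. The second ratio in \eqref{Rprod} is treated in the same way, with $(1-c',1-a',\bar\varepsilon,\bar w)$ in place of $(a,c,\varepsilon,w)$. This proves (ii) for $\Re w\ge-r/2$.

Formula \eqref{Rrefl} then gives an expansion of the same form for $\Re w\le r/2$. We may assume that $r$ is small, so that the two regions overlap on an open set. The points \eqref{zw} become dense in this set. Hence the polynomials $P_k$ of the two expansions coincide, by induction on $k$.

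\step4 Now let $|w|\le1/2$ and take $f(Z)=\ln((1-e^{-Z})/Z)$. This function is holomorphic in the union of the disc $|Z|<2\pi$ and the right half-plane, and $f^{(L+1)}(Z)=O((1+|Z|)^{-2})$ near the points $Z_k$. We have
\[
1-q^{a+k}t=\varepsilon\,(a+k+\xi/2)\,e^{f(Z_k+\varepsilon a)}.
\]
As $k_0\to\infty$,
\[
\prod_{k<k_0}\frac{c+k+\xi/2}{a+k+\xi/2}\sim\frac{\Gamma(a+\xi/2)}{\Gamma(c+\xi/2)}\,k_0^{-s},\qquad e^{-S_f(Z_{k_0})}\sim(k_0\varepsilon)^s.
\]
Therefore \eqref{tele} yields
\[
\frac{(q^ct;q)_\infty}{(q^at;q)_\infty}=\varepsilon^s\,\frac{\Gamma(a+\xi/2)}{\Gamma(c+\xi/2)}\,\exp\bigl(S_f(2\pi w)+O(\delta^L)\bigr).
\]
Multiply this by the analogous formula for the second ratio in \eqref{Rprod}. Since $\varepsilon^s\bar\varepsilon^{s'}=(4\pi\delta)^d[1+\ii\delta]^{-s}$, we obtain (iii). \qed

\section{Lattice sums and singular integrals}\label{app:model}

Let $\ell_j$, $j\in S$, be nonzero integer forms on $V=\CC^n$, which need not span the dual space. Let $\xi_0\in\RR^n$ satisfy $\ell_j(\xi_0)\in\ZZ-\vartheta_j$. For $\psi\in C_c^\infty(V)$ and $\eta>0$ define
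\begin{align}
\mathcal Z_\eta(\psi)=\eta^{2n}\sum_{N\in\xi_0+\ZZ^n}\int_{\RR^n}\psi(\eta\xi)\prod_{j\in S}\eta^{d_j}G_j(\ell_j(\xi))\,du,\qquad\xi=N+\ii u.
\end{align}
A \emph{flat} is an intersection of some of the kernels of $\ell_j$, including $V$ itself. Denote the smallest flat by $F_0$. For a flat $F$ let $J_F=\{j:\ell_j|_F=0\}$, define $\kappa_F$ by \eqref{kappa}, and let $M_F$ be the finite part of the sum-integral of $\prod_{j\in J_F}G_j(\ell_j(\xi))$ on $V/F$, as in \eqref{M}.

We use the theorem of Atiyah and Bernstein--Gelfand \cite{A,BG}: a product of complex powers of nonnegative real polynomials, regarded as a distribution, is meromorphic in all the exponents. It applies to products of the functions $[\ell_j]^{s_j}$, since each of them is a polynomial times a power of $|\ell_j|^2$.

\begin{proposition}\label{prop:model}
Assume $\Re(a_j+a_j')>0$, $\Re(c_j+c_j')<2$ and \eqref{nonres}. There are distributions $T_{F,k}$, supported on $F$ and holomorphic in the weights, such that for every $L$
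\begin{align}\label{model}
\mathcal Z_\eta(\psi)=\sum_F\sum_{k<L}T_{F,k}(\psi)\,\eta^{\kappa_F+k}+O(\eta^{L-B}),\qquad0<\eta\le1.
\end{align}
The estimate is uniform for $\psi$ in bounded subsets of $C_c^\infty(V)$ and locally uniform in the weights. Shifts of $\xi_0$ along $F_0$ change neither $T_{F,k}$ nor the estimate. Moreover,
\begin{itemize}
\item[(i)] $T_{F,0}(\psi)=M_F\int_F\psi\prod_{j\notin J_F}[2\pi\ell_j]^{s_j}$, the integral being continued meromorphically;
\item[(ii)] $T_{F,k}=0$ for all $k$ if $J_F$ has a free element.
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{nonres} the exponents $\kappa_F+k$ are distinct, so the coefficients are unique. For \eqref{model} it therefore suffices to find, for each $\rho$, a finite sum of the required form with error $O(\eta^\rho)$. We argue by induction on $n$, the case $n=0$ being trivial.

\step1 Suppose that $F_0\ne0$. Choose a basis of $\ZZ^n$ a part of which spans $F_0$. The functions $G_j$ do not depend on the corresponding variables. By Poisson summation, the sums over these variables can be replaced by integrals, with a uniform error smaller than any power of $\eta$. The other variables satisfy $|\xi|\le C/\eta$, and the $G_j$ grow polynomially. So up to such an error, $\mathcal Z_\eta(\psi)$ equals the same expression on $V/F_0$, applied to the integral of $\psi$ along $F_0$. All the assertions follow by induction. From now on let $F_0=0$.

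\step2 Suppose that $\psi$ is supported in a fixed compact set not containing $0$. By a partition of unity we may assume that the support lies in a small ball around some $w_0\ne0$, on which every form with $\ell_j(w_0)\ne0$ is bounded away from zero. For such $j$ and $w=\eta\xi$, Proposition~\ref{prop:ratio}(i) gives
\[
\eta^{d_j}G_j(\ell_j(\xi))=[2\pi\ell_j(w)]^{s_j}\sum_{k<L}\eta^kp_k\bigl(1/\ell_j(w),1/\overline{\ell_j(w)}\bigr)+O(\eta^L).
\]
The remainder contributes $O(\eta^{L-B})$, and the other terms are absorbed into the test function. The remaining forms vanish at $w_0$, so Step~1 applies to them. Their flats are the flats containing $w_0$, with the same $J_F$, and no other flat meets the ball. This proves all the assertions for such $\psi$, with no terms for $F=0$.

\step3 Put $\kappa_0=2n+\sum_jd_j$. By definition,
\begin{align}\label{scale}
\mathcal Z_\eta\bigl(\psi(r\,\cdot)\bigr)=r^{-\kappa_0}\mathcal Z_{r\eta}(\psi),\qquad r>0.
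\end{align}
Let $\chi\in C_c^\infty(V)$ equal $1$ near $0$, and let $P$ be a homogeneous polynomial of degree $k$ in $w,\bar w$. Differentiating \eqref{scale} we get
\[
\eta\,\partial_\eta\bigl(\eta^{-\kappa_0-k}\mathcal Z_\eta(\chi P)\bigr)=\eta^{-\kappa_0-k}\mathcal Z_\eta(P\,\mathcal E\chi),
\]
where $\mathcal E$ is the Euler vector field. Step~2 applies to the right-hand side, and none of its exponents is zero, by \eqref{nonres}. Integration in $\eta$ proves \eqref{model} for $\chi P$. The constant of integration is $T_{0,k}(\chi P)$. For $P=1$ it is the finite part $M_0$.

Any $\psi$ is a sum of such functions $\chi P$ and a function $\psi_1$ vanishing at $0$ to an arbitrarily high order $L'$. A dyadic decomposition gives
\[
\psi_1(w)=\sum_{i\ge0}2^{-iL'}\phi_i(2^iw),\qquad
\mathcal Z_\eta(\psi_1)=\sum_{i\ge0}2^{-i(L'+\kappa_0)}\mathcal Z_{2^i\eta}(\phi_i),
\]
where the $\phi_i$ form a bounded set of test functions supported in a fixed spherical shell. Given $\rho$, truncate the expansion of Step~2 so that the remainder of $\mathcal Z_{\eta'}(\phi_i)$ is $O(\eta'^{\,\rho})$ for $\eta'\le1$. For $\eta'\ge1$ we have $\mathcal Z_{\eta'}(\phi_i)=O(\eta'^{\,\Re\kappa_0})$. So in this range the remainder is $O(\eta'^{\,\rho'})$, where $\rho'$ is any number exceeding $\rho$, $\Re\kappa_0$ and the real parts of the retained exponents. In both cases the remainder at $\eta'=2^i\eta$ is $O(2^{i\rho'}\eta^\rho)$. If $L'>\rho'-\Re\kappa_0$, both the coefficients and the remainders can be summed over $i$. This proves \eqref{model}. The statement on supports follows from Step~2.

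So far we have used only that the $G_j$ are continuous and have expansions of the form given in Proposition~\ref{prop:ratio}(i).

\step4 By \eqref{scale} and uniqueness of the coefficients,
\[
T_{F,k}\bigl(\psi(r\,\cdot)\bigr)=r^{\kappa_F-\kappa_0+k}\,T_{F,k}(\psi).
\]
For $F\ne0$ this exponent is not an integer, and a distribution with such a homogeneity cannot be supported at the origin unless it is zero. The right-hand side of (i) has the same homogeneity as $T_{F,0}$. So (i) and (ii) for $F\ne0$ follow from Step~2.

The distribution $T_{0,k}$ is supported at the origin, so it is a combination of the derivatives of order $k$ there. In particular $T_{0,0}(\psi)=M_0\psi(0)$, which completes (i). It also follows that $M_0$ does not depend on $\chi$ and is unchanged by a translation of $\xi$ in the cutoff. Indeed, such a translation changes $\chi$ by a series in positive integer powers of $\eta$.

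\step5 It remains to prove (ii) for $F=0$. If $j$ is free, then $\ZZ^n=\ZZ\bm e\oplus(\ZZ^n\cap\ker\ell_j)$, and $\mathcal Z_\eta$ factorizes on products of test functions. So we may assume that $n=1$, $\ell(\xi)=\xi$, and there is a single function $G_{a,c}$. Let $M(a,c)$ be its finite part. By \eqref{G},
\begin{align}\label{Gshift}
\begin{gathered}
G_{a+1|a',\,c}=4\pi(a+\xi/2)\,G_{a,c},\qquad G_{a|a'+1,\,c}=4\pi(\bar\xi/2-a')\,G_{a,c},\\
G_{a,\,c-1|c'}=4\pi(c-1+\xi/2)\,G_{a,c}.
\end{gathered}
\end{align}
These shifts preserve the assumptions of the proposition.

For real $v$, the translation $\xi\to\xi+1+\ii v$ adds the pair $\frac{1+\ii v}2|\frac{-1+\ii v}2$ to both $a$ and $c$, and does not change the finite part. Apply this to $G_{a,\,c-1|c'}$. The assumptions hold throughout the strip $0\le\Re(\ii v)\le1$, so we may continue to $\ii v=1$. This gives $M(a,\,c-1|c')=M(a+1|a',\,c)$. By \eqref{Gshift}, this means that $(s+1)M(a,c)=0$. Since $d\notin\ZZ$, we have $s\ne-1$, and hence $M(a,c)=0$.

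Finally, for $P$ homogeneous of degree $k$, the number $T_{0,k}(\chi P)$ is the finite part of the sum-integral of $P\,G_{a,c}$. By \eqref{Gshift} it is a linear combination of values of $M$, so it vanishes. Therefore $T_{0,k}=0$.
\end{proof}

\end{document}
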